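\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title{A short proof of the enclosure formula\\ for the heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ikehata and Kawashita found a formula that recovers the support function of a cavity
from the temperature and heat flux measured on the surface of a body during a finite time.
We derive their formula from two elementary quadratic inequalities.
The proof uses no auxiliary boundary value problem, no integral over the boundary of the cavity
and no geometric lemma. As a result, it applies to an arbitrary open cavity compactly contained in the body.

\noindent AMS: 35R30, 35K05

\noindent KEY WORDS: enclosure method, heat equation, cavity, support function, complementary energy
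\end{abstract}

\section{Introduction}

Our purpose is to give a short proof of the main theorem of Ikehata and Kawashita \cite{IK},
which carries the {\it enclosure method} of \cite{IE} over to the heat equation in several space dimensions.

Let $\Omega\subset\R^m$, $m\ge2$, be a smooth bounded domain with outer unit normal $\nu$, and fix $T>0$.
The cavity $D$ is any nonempty open set with $\overline D\subset\Omega$, and we write
$G=\Omega\setminus\overline D$. A heat flux $f$ produces the temperature $u=u_f$ governed by
\begin{equation}\label{heat}
\begin{aligned}
\partial_tu-\Delta u&=0&&\text{in }G\times\,]0,T[,\\
\partial_\nu u&=0&&\text{on }\partial D\times\,]0,T[,\\
\partial_\nu u&=f&&\text{on }\partial\Omega\times\,]0,T[,\\
u(\,\cdot\,,0)&=0&&\text{in }G.
\end{aligned}
\end{equation}
This is understood in the usual weak sense, for which $\partial D$ need not have a normal.

\medskip
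\noindent{\bf Inverse Problem.} Find the convex hull of $D$ from pairs $(f,u_f)$ known on
$\partial\Omega\times\,]0,T[$.
\medskip

Equivalently, one has to find the {\it support function} $h_D(\omega)=\sup_{x\in D}x\cdot\omega$, $\omega\in S^{m-1}$.
Ikehata \cite{I1} treated the problem in one space dimension, and \cite{IK} solved it in dimensions two and three.
We prove the result of \cite{IK} in the following form.

\begin{theorem}\label{main}
Fix $\omega\in S^{m-1}$ and $\varphi\in L^2(0,T)$. For $\tau>0$ put $v(x)=e^{\sqrt\tau\,x\cdot\omega}$,
$f(x,t)=\varphi(t)\,\partial_\nu v(x)$ and
\begin{equation}\label{ind}
a(\tau)=\int_0^Te^{-\tau t}\varphi(t)\,dt,\qquad
I(\tau)=\int_{\partial\Omega}\int_0^Te^{-\tau t}\,(vf-u_f\,\partial_\nu v)\,dt\,dS.
\end{equation}
If
\begin{equation}\label{hyp}
\log|a(\tau)|=o(\sqrt\tau)\quad\text{as }\tau\to\infty,
\end{equation}
then
\begin{equation}\label{formula}
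\lim_{\tau\to\infty}\frac1{2\sqrt\tau}\log|I(\tau)|=h_D(\omega).
\end{equation}
\end{theorem}

This contains Theorem 1.1 of \cite{IK}. There $m=2,3$, the boundary $\partial D$ is smooth, $G$ is connected, and
$\liminf_{\tau\to\infty}\tau^\mu|a(\tau)|>0$ for some $\mu\in\R$.
The last condition implies \eqref{hyp} because $a$ is bounded.

The proof in \cite{IK} compares $I(\tau)$ with a difference of two elliptic Neumann-to-Dirichlet maps.
The shortest earlier argument known to us is the one Ikehata later used for other heat fluxes \cite{PW,TR}
and for the wave equation \cite{IV}. It avoids those maps and has three steps.
First, the indicator function is decomposed into the energy of the probing solution in $D$,
the energy of a reflected solution, and a remainder.
Second, the reflected energy is estimated through an integral over $\partial D$.
Third, the regularity of $\partial D$ is used to bound an exponential integral over $D$ from below.
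See (2.12), (2.13) and (2.21) in \cite{TR}.

From the first step we keep only the fact that the reflected energy is nonnegative, which gives the familiar lower bound.
The other two steps disappear. The upper bound comes from applying $2\alpha\beta\le\alpha^2+\beta^2$
to the explicit vector field $\psi\nabla v$, where the cut-off $\psi$ vanishes near $\overline D$.
The limit \eqref{formula} then follows from the definition of a supremum.

The principle behind this upper bound is classical. It is Thomson's principle of complementary energy;
see Prager and Synge \cite{PS}, \cite{V} for reaction-diffusion operators, and \cite{BGW} for an application
to Dirichlet-to-Neumann maps. For an inclusion of positive conductivity $\gamma$, the uncut field $\nabla v$
gives one of the known inequalities in Proposition 2.1 of \cite{IK2}.
That inequality contains $\gamma^{-1}$ and gives nothing for a cavity.
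What we add is the observation that cutting off the field handles the cavity and costs nothing in the limit \eqref{formula}.

Subsection 2.1 recalls the weak form of \eqref{heat}, and Subsection 2.2 contains the proof of Theorem \ref{main}.
Sections 3 and 4 give extensions and remarks.

\section{The enclosure method by two quadratic inequalities}

Below, $\tau$ is large and $C$ denotes positive constants independent of $\tau$.
Functions are real-valued; for complex $\varphi$ see Section 4.

\subsection{Preliminaries on the direct problem}

Let $f\in L^2(\partial\Omega\times\,]0,T[)$. A weak solution of \eqref{heat} is a function
$u\in L^2(0,T;H^1(G))$ with $u'\in L^2(0,T;H^1(G)')$ and $u(0)=0$ such that, for almost every $t$,
\begin{equation}\label{weak}
\langle u'(t),\eta\rangle+\int_G\nabla u(t)\cdot\nabla\eta\,dx=\int_{\partial\Omega}f(t)\eta\,dS
\quad\text{for all }\eta\in H^1(G).
\end{equation}
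The trace map $H^1(G)\to L^2(\partial\Omega)$ is bounded, since $\overline D$ lies at a positive distance from $\partial\Omega$.
Thus Lions' theory \cite[Chapter XVIII]{DL} applies: there is exactly one weak solution,
it belongs to $C([0,T];L^2(G))$, and $\|u(t)\|_{L^2(G)}^2$ is absolutely continuous with derivative $2\langle u'(t),u(t)\rangle$.

For $\eta=u(t)$ the right side of \eqref{weak} is at most $\|u(t)\|_{H^1(G)}^2+C\|f(t)\|_{L^2(\partial\Omega)}^2$.
The gradient terms cancel, and Gronwall's inequality gives
\begin{equation}\label{energy}
\max_{0\le t\le T}\|u(t)\|_{L^2(G)}\le C\|f\|_{L^2(\partial\Omega\times]0,T[)}.
\end{equation}

\subsection{Proof of Theorem \ref{main}}

The identity and the two lemmas below use only the following properties of $v$:
\begin{equation}\label{v}
v\in C^\infty(\overline\Omega),\qquad \Delta v=\tau v,\qquad |v|+|\nabla v|\le e^{C\sqrt\tau}\ \text{ on }\overline\Omega.
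\end{equation}

\subsubsection{The basic identity}

For $\xi,\eta\in H^1(G)$ write
\[
E(\xi,\eta)=\int_G(\nabla\xi\cdot\nabla\eta+\tau\xi\eta)\,dx,\qquad
\ell(\eta)=\int_{\partial\Omega}\eta\,\partial_\nu v\,dS.
\]
By \eqref{hyp}, $a(\tau)\ne0$ for large $\tau$, so we may set
\[
z=\frac1{a(\tau)}\int_0^Te^{-\tau t}u_f(t)\,dt\in H^1(G),\qquad J(\tau)=\ell(z)-\ell(v).
\]
Then $I=-aJ$. By \eqref{hyp} again, it suffices to prove \eqref{formula} with $J$ in place of $I$.

The right side of \eqref{weak} equals $\varphi(t)\ell(\eta)$.
Multiplying \eqref{weak} by $e^{-\tau t}/a(\tau)$ and integrating by parts in $t$, we get
\begin{equation}\label{basic}
E(z,\eta)=\ell(\eta)-\frac{e^{-\tau T}}{a(\tau)}\int_Gu_f(T)\,\eta\,dx\quad\text{for all }\eta\in H^1(G).
\end{equation}

\subsubsection{Two lemmas}

\begin{lemma}\label{rem}
For $\eta=z$ and for $\eta=v$ we have $E(z,\eta)=\ell(\eta)+O(e^{-\tau T/2})$.
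\end{lemma}

\begin{proof}
By \eqref{hyp}, \eqref{energy} and \eqref{v}, each of $1/|a(\tau)|$, $\|v\|_{L^2(G)}$ and $\max_t\|u_f(t)\|_{L^2(G)}$
is at most $e^{C\sqrt\tau}$. Hence $\|z\|_{L^2(G)}$ has a bound of the same form,
and the last term of \eqref{basic} is $O(e^{-\tau T+C\sqrt\tau})$.
\end{proof}

\begin{lemma}\label{two}
Let $\psi\in C^\infty(\overline\Omega)$ vanish near $\overline D$ and equal $1$ on $\partial\Omega$. Then
\[
\int_D(|\nabla v|^2+\tau v^2)\,dx-Ce^{-\tau T/2}\le J(\tau)\le
\frac1\tau\int_\Omega(\nabla\psi\cdot\nabla v)^2\,dx+Ce^{-\tau T/2},
\]
where $C$ does not depend on $\psi$.
\end{lemma}

We first deduce the theorem. Write $h=h_D(\omega)$ and fix $\varepsilon>0$. The set
$D_\varepsilon=\{x\in D\mid x\cdot\omega>h-\varepsilon\}$ is open and nonempty, so its volume $|D_\varepsilon|$ is positive.
The open set $\{x\in\Omega\mid x\cdot\omega<h+\varepsilon\}$ contains $\overline D$,
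so we can fix $\psi$ as in Lemma \ref{two} with $1-\psi$ compactly supported in this set.
Since $|\nabla v|^2=\tau v^2$, the lemma gives
\[
2\tau|D_\varepsilon|\,e^{2\sqrt\tau(h-\varepsilon)}-Ce^{-\tau T/2}\le J(\tau)\le
\|\nabla\psi\|_{L^2(\Omega)}^2\,e^{2\sqrt\tau(h+\varepsilon)}+Ce^{-\tau T/2}.
\]
Hence $J(\tau)>0$ for large $\tau$, and the lower and upper limits of $(2\sqrt\tau)^{-1}\log J(\tau)$
lie in $[h-\varepsilon,h+\varepsilon]$. Letting $\varepsilon\to0$ gives \eqref{formula}.

\begin{proof}[Proof of Lemma \ref{two}]
{\it Lower bound.} Green's formula in $\Omega$ gives
\[
\ell(v)=\int_\Omega(|\nabla v|^2+\tau v^2)\,dx\ge E(v,v)+\int_D(|\nabla v|^2+\tau v^2)\,dx.
\]
Therefore, by Lemma \ref{rem},
\begin{align*}
0\le E(z-v,z-v)&=\ell(z)-2\ell(v)+E(v,v)+O(e^{-\tau T/2})\\
&\le J(\tau)-\int_D(|\nabla v|^2+\tau v^2)\,dx+O(e^{-\tau T/2}).
\end{align*}

{\it Upper bound.} Put $X=\psi\nabla v$. The field $zX$ vanishes near $\overline D$, so its extension by zero
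lies in $H^1(\Omega)^m$. The divergence theorem in $\Omega$ and the inequality $2\alpha\beta\le\alpha^2+\beta^2$ give
\[
2\ell(z)=2\int_G(\nabla z\cdot X+z\Div X)\,dx\le E(z,z)+\int_\Omega\Bigl(|X|^2+\frac1\tau(\Div X)^2\Bigr)dx.
\]
Since $\Div X=\tau\psi v+\nabla\psi\cdot\nabla v$, the last integrand is
\begin{multline*}
\psi^2(|\nabla v|^2+\tau v^2)+2\psi v\,\nabla\psi\cdot\nabla v+\frac1\tau(\nabla\psi\cdot\nabla v)^2\\
=\Div(\psi^2v\nabla v)+\frac1\tau(\nabla\psi\cdot\nabla v)^2.
\end{multline*}
The divergence integrates to $\ell(v)$, and $E(z,z)=\ell(z)+O(e^{-\tau T/2})$ by Lemma \ref{rem}. Thus
\[
2\ell(z)\le\ell(z)+\ell(v)+\frac1\tau\int_\Omega(\nabla\psi\cdot\nabla v)^2\,dx+O(e^{-\tau T/2}),
\]
which is the upper bound. The error terms come only from Lemma \ref{rem}, so they do not involve $\psi$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{The use of other solutions $v$}

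Only the exponential growth rate of $v$ matters in the argument above.
Several known formulae are therefore cases of one statement.

\begin{theorem}\label{general}
Let $\rho\in C(\overline\Omega)$, and let $v=v_\tau\in C^\infty(\overline\Omega)$ be real solutions of $\Delta v=\tau v$ such that,
as $\tau\to\infty$,
\begin{equation}\label{rate}
\frac1{2\sqrt\tau}\log(|\nabla v|^2+\tau v^2)\longrightarrow\rho\quad\text{uniformly on }\overline\Omega.
\end{equation}
Define $f$ and $I(\tau)$ as in Theorem \ref{main} with this $v$, and assume \eqref{hyp}. Then
\[
\lim_{\tau\to\infty}\frac1{2\sqrt\tau}\log|I(\tau)|=\sup_D\rho.
\]
\end{theorem}

\begin{proof}
Condition \eqref{rate} implies \eqref{v}, so Lemma \ref{two} applies. Put $h=\sup_D\rho$, fix $\varepsilon>0$,
and choose $D_\varepsilon$ and $\psi$ as before, with $\rho(x)$ in place of $x\cdot\omega$.
For large $\tau$, the function $|\nabla v|^2+\tau v^2$ lies between $e^{2\sqrt\tau(\rho-\varepsilon)}$ and
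$e^{2\sqrt\tau(\rho+\varepsilon)}$. Hence
\[
|D_\varepsilon|\,e^{2\sqrt\tau(h-2\varepsilon)}-Ce^{-\tau T/2}\le J(\tau)\le
\|\nabla\psi\|_{L^2(\Omega)}^2\,e^{2\sqrt\tau(h+2\varepsilon)}+Ce^{-\tau T/2},
\]
and we conclude as before.
\end{proof}

For example, let $m=3$ and $r=|x-p|$. If $p\notin\overline\Omega$, then $v=e^{-\sqrt\tau r}/r$ has
$|\nabla v|=(\sqrt\tau+1/r)v$ and satisfies \eqref{rate} with $\rho=-r$.
The limit is $-\operatorname{dist}(p,D)$. This is the distance formula of \cite[Theorem 3.1]{IK},
obtained here without the co-area formula.
For $m=2$ one can take the modified Bessel function $v=K_0(\sqrt\tau r)$, since $K_0(s)$ and $-K_0'(s)$ are both
asymptotic to $\sqrt{\pi/(2s)}\,e^{-s}$ as $s\to\infty$.

Next, for any $p\in\R^3$, the smooth solution $v=\sinh(\sqrt\tau r)/r$ satisfies
\[
\frac{\sqrt\tau\,e^{\sqrt\tau r}}{1+2\sqrt\tau r}\le v\le\sqrt\tau\,e^{\sqrt\tau r},\qquad|\nabla v|\le\sqrt\tau\,v.
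\]
So \eqref{rate} holds with $\rho=r$, and the limit is $\sup_{x\in D}|x-p|$.
This formula is due to \cite[Theorem 1.4]{IK2} for inclusions, and it is noted in \cite{TR} for cavities with $C^2$ boundary.

\section{Conclusion and remarks}

The proof of the enclosure formula consists of three steps.

\noindent(i) Test the transformed equation with $z$ and with $v$. The terms at time $T$ are negligible.

\noindent(ii) Compare $z$ with $v$ to bound $J$ from below, and $\nabla z$ with $\psi\nabla v$ to bound it from above.

\noindent(iii) Take logarithms.

\medskip
We close with two remarks. First, for smooth $\partial D$, the paper \cite{IK} obtains bounds that are accurate up to powers of $\tau$.
Such bounds also follow from Lemma \ref{two}. Let $v=e^{\sqrt\tau\,x\cdot\omega}$ and $\delta=\tau^{-1/2}$.
Take for $\psi$ the indicator function of $\{x\mid\operatorname{dist}(x,D)>2\delta\}$, mollified at scale $\delta$.
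Then $|\nabla\psi|\le C/\delta$, and $x\cdot\omega\le h_D(\omega)+3\delta$ on the support of $\nabla\psi$.
If $\partial D$ is smooth and $\tau$ is large, $D$ contains a ball of radius $\delta$ on which
$x\cdot\omega\ge h_D(\omega)-2\delta$. Consequently
\[
C^{-1}\tau^{1-m/2}\le e^{-2\sqrt\tau h_D(\omega)}J(\tau)\le C\tau.
\]

Second, both theorems remain true for complex-valued $\varphi$. Extend $E$ bilinearly and $\ell$ linearly, so that \eqref{basic} still holds.
Taking its real part for real $\eta$, we see that the proofs of the two lemmas apply to $\operatorname{Re}z$ and $\operatorname{Re}J$.
Taking $\eta=\overline z$ and using that $E(z,\overline z)$ is real, we get
$\operatorname{Im}J=\operatorname{Im}\ell(z)=O(e^{-\tau T/2})$, which does not affect the limit.

\end{document}
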